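\documentclass[11pt]{amsart}

\usepackage{times}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{ex}{Example}[section]
\theoremstyle{remark}
\newtheorem*{rem}{Remark}

\newcommand{\Sy}{\mathcal{S}}
\newcommand{\Hy}{\mathcal{B}}
\newcommand{\F}{\mathcal{F}}

\title[Structure coefficients and perfect matchings]{Structure coefficients of the Hecke algebra of $(\mathcal{S}_{2n},\mathcal{B}_n)$ through perfect matchings}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\paragraph{Abstract.}
Tout proved that every structure coefficient of the Hecke algebra of $(\Sy_{2n},\Hy_n)$ equals $2^nn!$ times a polynomial in $n$, and that this polynomial expands non-negatively on a basis of falling factorials. We prove this theorem by a one-page count of perfect matchings, with no auxiliary algebra and no representation theory. The count identifies each coefficient of the expansion and leads to short proofs of the bounds on the degree.

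\section{Introduction}

The conjugacy class sums of the symmetric group $\Sy_n$ form a basis of the center of $\mathbb{C}[\Sy_n]$. If three cycle-types are fixed, and padded with parts equal to $1$ as $n$ grows, then the corresponding structure coefficient is a polynomial in $n$. This theorem is due to Farahat and Higman \cite{FH59}. Ivanov and Kerov \cite{IK99} later explained it by means of an algebra of partial permutations.

\bigskip

The same question arises for the Hecke algebra of the pair $(\Sy_{2n},\Hy_n)$, where $\Hy_n$ is the hyperoctahedral group. This algebra goes back to James \cite{Jam61}, and its basis of double coset sums is again indexed by the partitions of $n$. Its structure coefficients are polynomials in $n$ multiplied by $2^nn!$. Tout \cite[Theorem 2.1]{Tou14} established a precise form of this property, which holds for every $n$ and includes a non-negative expansion of the polynomial and a bound on its degree.

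In this paper we give a direct proof of Tout's theorem. After division by $2^nn!$, a structure coefficient counts the perfect matchings $M$ in a prescribed position relative to two fixed matchings. Increasing $n$ only adds edges common to these two matchings. We sort the matchings $M$ according to the set of common edges that they avoid, and the resulting sum is the required polynomial.

Three other approaches are known. In \cite{Tou14}, Tout defines a product on partial bijections by averaging, proves that it is associative, and passes to a projective limit of algebras of invariants. His general framework \cite{Tou17} dispenses with associativity but retains an averaged product, on objects called partial elements. Aker and Can \cite{AC12}, in an argument completed by Can and \"Ozden \cite{CO17}, adapt the method of Farahat and Higman. They let $\Hy_\infty\times\Hy_\infty$ act on pairs of permutations, show that finitely many orbits contribute, and compute the stabilizers. \"Ozden \cite{Ozd19} extends this to the pairs $(\Sy_{kn},\Sy_k\wr\Sy_n)$. Finally, Do\l\k{e}ga and F\'eray \cite{DF16} obtain polynomiality from their study of Jack characters. In the proof below, one bijection and one inequality take the place of these constructions.

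The ingredients have a history. The translation into matchings (Lemma \ref{lem:count}) is due to Hanlon, Stanley and Stembridge \cite[Lemma 3.2]{HSS92}, see also Goulden and Jackson \cite[Proposition 4.1]{GJ96}; we include its proof. The idea of isolating the bounded part of a configuration on which something moves comes from \cite{FH59,IK99}. Srinivasan \cite[Section 3]{Sri18} gives a binomial expansion of the same shape as ours for different numbers, which describe the action of conjugacy classes on matchings. Our contribution is to apply this idea to triples of matchings instead of pairs of permutations. There the part that does not move is a set of common edges, and it can simply be erased.

\bigskip

Section \ref{sec:def} fixes the notation and states the theorem. Section \ref{sec:match} contains two lemmas on matchings, and Section \ref{sec:proof} concludes the proof. Section \ref{sec:deg}, which is not needed for the theorem, recovers the further bound on the degree that Tout derives from filtrations of his algebra.

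\section{Definitions and statement of the main result}\label{sec:def}

\subsection{Partitions}
We write $|\lambda|$ for the size of a partition $\lambda$ and $l(\lambda)$ for its number of parts. We call $\lambda$ \textit{proper} if all its parts are at least $2$; the empty partition $\emptyset$ is proper. We set $[n]=\{1,\ldots,n\}$ and $(x)_j=x(x-1)\cdots(x-j+1)$, with $(x)_0=1$.

\subsection{Matchings and coset-type}
A \textit{matching} of a finite set is a partition of that set into pairs, called \textit{edges}. Thus all our matchings are perfect. Two matchings $A$ and $B$ of the same set, drawn together, form disjoint cycles in which edges of $A$ and $B$ alternate. The cycles of length $2$ correspond to the edges of $A\cap B$. The halves of the lengths of the \emph{other} cycles form a proper partition, which we call the \textit{type} $t(A,B)$. Three facts are immediate from this definition.
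\begin{enumerate}
\item[(T1)] The type is symmetric in $A$ and $B$, and is unchanged when the points are relabelled.
\item[(T2)] The type is unchanged when an edge of $A\cap B$ is erased along with its two points.
\item[(T3)] We have $|A\cap B|=|A|-|t(A,B)|$.
\end{enumerate}

Let $e_k=\{2k-1,2k\}$ and $I_n=\{e_1,\ldots,e_n\}$. The group $\Sy_{2n}$ acts transitively on the matchings of $[2n]$. The stabilizer of $I_n$ is the \textit{hyperoctahedral group} $\Hy_n$, which has order $2^nn!$. The \textit{coset-type} of $\omega\in\Sy_{2n}$ is the partition of $n$ obtained by adding parts equal to $1$ to
\[
t(I_n,\omega^{-1}I_n)=t(I_n,\omega I_n).
\]
This is the definition used in \cite{Tou14}, where the exterior and interior edges of the graph $\Gamma(\omega)$ are $I_n$ and $\omega^{-1}I_n$.

\subsection{The Hecke algebra of $(\Sy_{2n},\Hy_n)$}
This is the algebra spanned in $\mathbb{C}[\Sy_{2n}]$ by the sums of the double cosets $\Hy_n\omega\Hy_n$. The coset-type induces a bijection from these double cosets to the partitions of $n$, see \cite[Section VII.2]{Mac95}. For a proper partition $\lambda$, put
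\[
K_\lambda(n)=\sum_{\omega\in\Sy_{2n},\ t(I_n,\omega I_n)=\lambda}\omega .
\]
The elements $K_\lambda(n)$ with $|\lambda|\le n$ therefore form a basis, and the others are zero. The \textit{structure coefficients} are defined by
\[
K_\lambda(n)\cdot K_\delta(n)=\sum_{\rho\text{ proper},\ |\rho|\le n}\alpha_{\lambda\delta}^{\rho}(n)K_\rho(n).
\]
When $n<|\rho|$ there is no term indexed by $\rho$, and $\alpha_{\lambda\delta}^{\rho}(n)$ is $0$ by convention.

\subsection{Main result}

\begin{theorem}[Tout]\label{thm:main}
For any proper partitions $\lambda$, $\delta$ and $\rho$, there are non-negative rational numbers $a_j$, independent of $n$, such that
\[
\alpha_{\lambda\delta}^{\rho}(n)=
\begin{cases}
2^nn!\,f_{\lambda\delta}^{\rho}(n)&\text{if } n\ge|\rho|,\\
0&\text{if } n<|\rho|,
\end{cases}
\qquad\text{where}\qquad
f_{\lambda\delta}^{\rho}(n)=\sum_{j=0}^{|\lambda|+|\delta|-|\rho|}a_j\,(n-|\rho|)_j .
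\]
\end{theorem}

The proof gives slightly more: $j!\,a_j$ is the cardinality of an explicit set of matchings, and $a_j=0$ as soon as $2j>|\lambda|+|\delta|-|\rho|$.

\subsection{Major steps of the proof}
We write $\alpha_{\lambda\delta}^{\rho}(n)/(2^nn!)$ as a number of matchings (Lemma \ref{lem:count}). We bound the number of common edges that such a matching can avoid (Lemma \ref{lem:bound}). We then erase the common edges that it does not avoid (Section \ref{sec:proof}).

\section{Structure coefficients and matchings}\label{sec:match}

Fix proper partitions $\lambda$, $\delta$ and $\rho$, and put $r=|\rho|$. Choose once and for all a permutation $z\in\Sy_{2r}$ of coset-type $\rho$. For $n\ge r$, we view $z$ as an element of $\Sy_{2n}$ that fixes every point beyond $2r$, and we set $Z_n=zI_n$. Since $\rho$ is proper, $I_r$ and $Z_r$ have no common edge. Hence $t(I_n,Z_n)=\rho$, and the common edges of $I_n$ and $Z_n$ form the set
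\[
C_n=\{e_{r+1},\ldots,e_n\}.
\]
All the other edges of $I_n$ and $Z_n$ lie inside $[2r]$. For $n\ge r$ and $j\ge0$, define
\begin{align*}
\F_n&=\{M\text{ matching of }[2n]\ :\ t(I_n,M)=\lambda,\ t(M,Z_n)=\delta\},\\
c_j&=|\{M\in\F_{r+j}\ :\ M\cap C_{r+j}=\emptyset\}|.
\end{align*}

\begin{lemma}[\cite{HSS92}]\label{lem:count}
For $n\ge r$, we have $\alpha_{\lambda\delta}^{\rho}(n)=2^nn!\,|\F_n|$.
\end{lemma}

\begin{proof}
The number $\alpha_{\lambda\delta}^{\rho}(n)$ is the coefficient of $z$ in $K_\lambda(n)\cdot K_\delta(n)$. So it counts the $x\in\Sy_{2n}$ such that $t(I_n,xI_n)=\lambda$ and $t(I_n,x^{-1}zI_n)=\delta$. By (T1), the second condition reads $t(xI_n,Z_n)=\delta$. The two conditions together thus say that $xI_n\in\F_n$. Each matching of $[2n]$ equals $xI_n$ for exactly $|\Hy_n|=2^nn!$ permutations $x$.
\end{proof}

\begin{lemma}\label{lem:bound}
If $c_j\neq0$, then $2j\le|\lambda|+|\delta|-r$.
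\end{lemma}

\begin{proof}
Let $M$ be a matching counted by $c_j$. By (T3), it shares $r+j-|\lambda|$ edges with $I_{r+j}$ and $r+j-|\delta|$ edges with $Z_{r+j}$. None of these edges belongs to $C_{r+j}$, so they are all distinct and they all lie inside $[2r]$. A matching has at most $r$ edges inside $[2r]$, whence
\[
(r+j-|\lambda|)+(r+j-|\delta|)\le r.\qedhere
\]
\end{proof}

\section{Proof of Theorem \ref{thm:main}}\label{sec:proof}

The case $n<r$ holds by definition, so let $n\ge r$. Fix a subset $J\subseteq C_n$ with $j$ elements, and consider the matchings $M$ of $[2n]$ such that $C_n\setminus M=J$.

The edges of $C_n\setminus J$ belong to all three of $I_n$, $Z_n$ and $M$. Erase these edges along with their points, and renumber the remaining points in increasing order. This leaves $[2r]$ untouched, and turns $J$, $I_n$ and $Z_n$ into $C_{r+j}$, $I_{r+j}$ and $Z_{r+j}$. It maps the matchings $M$ under consideration bijectively onto the matchings of $[2r+2j]$ that are disjoint from $C_{r+j}$; the inverse map restores the labels and the erased edges. By (T1) and (T2), it preserves both $t(I_n,M)$ and $t(M,Z_n)$. Therefore exactly $c_j$ elements $M$ of $\F_n$ satisfy $C_n\setminus M=J$.

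Since $|C_n|=n-r$, summing over $J$ and using Lemma \ref{lem:count} gives
\begin{equation}\label{eq:main}
\frac{\alpha_{\lambda\delta}^{\rho}(n)}{2^nn!}=|\F_n|=\sum_{j\ge0}c_j\binom{n-r}{j}=\sum_{j\ge0}\frac{c_j}{j!}\,(n-r)_j .
\end{equation}
The numbers $a_j=c_j/j!$ are non-negative, rational and independent of $n$. By Lemma \ref{lem:bound}, they vanish when $2j>|\lambda|+|\delta|-r$, and in particular when $j>|\lambda|+|\delta|-r$. The theorem is proved.\qed

\begin{ex}\label{ex:22}
Take $\lambda=\delta=(2)$. By Lemma \ref{lem:bound}, only the pairs $(\rho,j)$ with $r+2j\le4$ matter. A matching counted by $c_j$ shares $r+j-2$ edges with each of $I_{r+j}$ and $Z_{r+j}$, all inside $[2r]$.
\begin{itemize}
\item For $\rho=\emptyset$ we need $j=2$, and $c_2=2$ counts the matchings of $[4]$ other than $I_2$.
\item For $\rho=(2)$, $c_0=1$ counts the matching of $[4]$ other than $I_2$ and $Z_2$. Also $c_1=0$, since every edge of $I_2$ meets every edge of $Z_2$.
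\item For $\rho=(3)$, the matching is determined by two opposite sides of the hexagon formed by $I_3$ and $Z_3$, so $c_0=3$.
\item For $r=4$, the matching agrees with $I_4$ or with $Z_4$ on each of their cycles, and takes two edges from each. So $c_0=2$ for $\rho=(2,2)$ and $c_0=0$ for $\rho=(4)$.
\end{itemize}
We obtain by hand the following product, which is derived in \cite{Tou14} from a computer calculation:
\[
K_{(2)}(n)\cdot K_{(2)}(n)=2^nn!\,\Big(n(n-1)K_\emptyset(n)+K_{(2)}(n)+3K_{(3)}(n)+2K_{(2,2)}(n)\Big).
\]
\end{ex}

\section{Bounds on the degree}\label{sec:deg}

By \eqref{eq:main}, the degree of $f_{\lambda\delta}^{\rho}$, when this polynomial is not zero, is the largest $j$ such that $c_j\ne0$. Lemma \ref{lem:bound} gives one bound on it. A second one follows from a refined triangle inequality.

Write $\|\lambda\|=|\lambda|-l(\lambda)$. For two matchings $A$ and $B$ of the same set, let $d(A,B)=\|t(A,B)\|$. This equals $|A|$ minus the number of cycles formed by $A$ and $B$, those of length $2$ included. We use the classical switch operation, see for instance \cite{DH02}. Let $M$ be a matching and $e=\{u,v\}$ a pair that is not in $M$, and let $\{u,u'\}$ and $\{v,v'\}$ be the edges of $M$ at $u$ and $v$. Replacing these two edges by $\{u,v\}$ and $\{u',v'\}$ gives a matching $M^e$. For all matchings $A$ and $B$, the following properties hold.
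\begin{enumerate}
\item[(S1)] If $e\in A$, then $d(A,M^e)=d(A,M)-1$. Indeed, the cycle through $e$ splits into the double edge $e$ and one other cycle.
\item[(S2)] We have $d(M^e,B)\le d(M,B)+1$. Indeed, removing the two edges from the cycles formed by $M$ and $B$ leaves some intact cycles and two paths. Any pairing of the four ends closes these paths into one or two cycles.
\end{enumerate}

\begin{lemma}\label{lem:triangle}
Any three matchings $A$, $B$ and $M$ of the same set satisfy
\[
d(A,M)+d(M,B)\ \ge\ d(A,B)+|(A\cap B)\setminus M|.
\]
\end{lemma}

\begin{proof}
We use induction on $d(A,M)$. If $M=A$, the two sides are equal. Otherwise, choose $e\in A\setminus M$, and take it in $B$ if possible. By (S1) and the induction hypothesis, the inequality holds for $M^e$. We compare its two sides for $M$ and for $M^e$.

If $e\in B$, then passing from $M$ to $M^e$ lowers the left side by $2$, by (S1) applied to $A$ and to $B$. It lowers the right side by at most $2$, because $M^e$ has only two new edges.

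If $e\notin B$, then $(A\cap B)\setminus M$ is empty, so the right side cannot decrease. The left side cannot increase, by (S1) and (S2).

In both cases the inequality for $M$ follows.
\end{proof}

\begin{prop}\label{prop:deg}
Let $\lambda$, $\delta$ and $\rho$ be proper partitions. If $f_{\lambda\delta}^{\rho}\neq0$, then
\[
\deg f_{\lambda\delta}^{\rho}\le\min\Big(\frac{|\lambda|+|\delta|-|\rho|}{2},\ \|\lambda\|+\|\delta\|-\|\rho\|\Big).
\]
\end{prop}

\begin{proof}
Suppose that $c_j\ne0$. The first bound on $j$ is Lemma \ref{lem:bound}. For the second, apply Lemma \ref{lem:triangle} to $A=I_{r+j}$, $B=Z_{r+j}$ and a matching $M$ counted by $c_j$. Here $(A\cap B)\setminus M=C_{r+j}$ has $j$ elements, so $\|\lambda\|+\|\delta\|\ge\|\rho\|+j$.
\end{proof}

\begin{rem}
Proposition \ref{prop:deg} contains both bounds of \cite[Section 6]{Tou14}, namely $|\lambda|+|\delta|-|\rho|$ and $\|\lambda\|+\|\delta\|-\|\rho\|$. The factor $1/2$ is the counterpart of Kerov's filtration for the center of $\mathbb{C}[\Sy_n]$, in which parts equal to $1$ are counted twice, see \cite{IK99}. The case $\rho=\emptyset$ of Example \ref{ex:22} attains both terms of the minimum.
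\end{rem}

\end{document}
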